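# A short proof of Sieber's equivalence theorem for periodic problems with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieber proved that a periodic boundary-value problem with state-dependent delay is locally equivalent to a finite system of equations, and that this system is as smooth as the right-hand side. We give a short, self-contained proof of the full theorem. It uses a chain rule, one fixed-point proposition and an elementary Fourier estimate. The proposition concerns a class of contractions that is closed under differentiation with respect to parameters. As a result, contraction is needed in only one norm, whatever the order of smoothness.

## 1. The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $C^j=C^j(\mathbb T;\mathbb R^n)$, with norm $\|x\|_j=\max_{l\le j}\max_t|x^{(l)}(t)|$. We use the Euclidean norm on $\mathbb R^n$; another choice only multiplies the constant $\varepsilon$ of Section 5 by a fixed factor.

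The Lipschitz norm is $\|x\|_{0,1}=\max\{\|x\|_0,\operatorname{Lip}x\}$, and its closed balls are written $B^{0,1}_r(x_0)$. For $x\in C^1$ we have $\|x\|_{0,1}=\|x\|_1$. The time shift is $(\Delta_tx)(s)=x(t+s)$.

A *product space* is a space $D=C^{j_1}\times\dots\times C^{j_\ell}$ with the maximum norm. We write $D^1=C^{j_1+1}\times\dots\times C^{j_\ell+1}$.

**Definition** ([1]). A functional $\phi:D\to\mathbb R^n$ is $EC^0$ if it is continuous. For $k\ge1$, it is $EC^k$ if it is continuous and there is an $EC^{k-1}$ functional $\partial\phi:D^1\times D\to\mathbb R^n$, linear in its second argument, such that for each $u\in D^1$
$$
\phi(u+v)=\phi(u)+\partial\phi(u,v)+o(\|v\|_{D^1})\qquad\text{as }v\to0\text{ in }D^1 .
$$

By induction, $EC^k$ implies $EC^{k-1}$. The standard example is $f(x)=-x(-x(0))$. It is $EC^k$ for every $k$, but it is not locally Lipschitz on $C^0$.

Given a continuous $f:C^0\to\mathbb R^n$, put $F(x)(t)=f(\Delta_tx)$. The periodic boundary-value problem is
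$$
x'=F(x). \tag{1}
$$
Its solutions lie in $C^1$, because $F(x)$ is continuous.

Let $R_Nx\in\mathbb R^{n\times(2N+1)}$ be the real Fourier coefficients of $x$ of order at most $N$. Let $E_Np$ be the trigonometric polynomial with coefficients $p$. Thus $P_N=E_NR_N$ is the Fourier projection, and $P_0x$ is the mean of $x$. Put
$$
Q_N=I-P_N,\qquad (Ly)(t)=\int_0^t(Q_0y)(s)\,ds,\qquad M_N(x,p)=E_Np+Q_NLF(x).
$$

**Theorem** (Sieber's Equivalence Theorem [1]). *Let $f:C^0\to\mathbb R^n$ be $EC^k$ with $k\ge1$, and let $x_0\in C^1$ have a Lipschitz derivative. There are $\delta>0$ and $N\ge1$ such that the following statements hold, with*
$$
U=\{p:\ \|E_N(p-R_Nx_0)\|_{0,1}\le2\delta\}.
$$

**(a)** *For each $p\in U$, the map $M_N(\cdot,p)$ has a unique fixed point $X(p)$ in $B^{0,1}_{6\delta}(x_0)$.*

**(b)** *Each $X(p)$ lies in $C^{k+1}$. The map $X:U\to C^0$ and the map*
$$
g(p)=R_N\big[P_0F(X(p))+Q_0\big(E_Np-P_NLF(X(p))\big)\big]
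$$
*are $k$ times continuously differentiable.*

**(c)** *A function $x\in B^{0,1}_\delta(x_0)$ solves (1) if and only if $p=R_Nx$ lies in $U$, $g(p)=0$ and $x=X(p)$.*

We prove (a) and (b) on an open set containing $U$, so differentiability at the boundary of $U$ has its usual meaning.

## 2. Previous work and what is new

The only complete proof of the theorem that I know is Sieber's [1]. In the arXiv version it passes through twenty auxiliary statements. The hypothesis for $k=1$, and the local Lipschitz estimate that it implies, come from Walther's theory of state-dependent delay; see [2]. Andò and Sieber [3] restated the hypothesis as "mild differentiability" and proved a chain rule for it, in a study of collocation methods.

There are also general theorems on fixed points of maps that lose derivatives. The germ implicit function theorem of Hofer, Wysocki and Zehnder [4, §2] assumes contraction on every level of a scale of Banach spaces, in neighbourhoods that depend on the level. Albers and Seifert [5] applied that theory to periodic orbits with a small constant delay. Sedro's theorem [6] assumes graded Taylor expansions and an invertible linearisation on each level. To use either theorem here, one would first have to verify these hypotheses. We use neither.

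**What is new is the proof.** It gives the whole theorem under the original hypotheses, with the original maps and radii. The simplifications are as follows.

| Task | In [1] | Here |
|---|---|---|
| Fourier estimate | Jackson's theorem | Cauchy–Schwarz |
| Existence of $X$ | Estimates on $f$ are extended to Lipschitz functions by approximation | The iteration converges in $C^1$, so no extension is needed |
| First derivative of $X$ | A Lipschitz estimate, then a second nonlinear contraction for difference quotients | No separate argument |
| Higher derivatives | Systems of $2^j$ unknown functions, compact operators, spectral radii, operator-norm continuity | One induction, with one unknown function and one contraction norm |
| Smoothness of $g$, and of $X(p)$ in time | Further inductions | Immediate from joint smoothness in $(p,t)$ |

Several ideas are borrowed. The Fourier splitting is Sieber's, as is the use of the supremum norm on a ball of a stronger norm. Lemma 1 is a finite-parameter form of the chain rules in [1, 3]. Treating a known solution as a coefficient of its variational equation is the classical way to prove smooth dependence for ordinary differential equations [7, Ch. V]. That device also appears in [4, §2], together with the observation that the linearised map inherits the contraction constant.

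Everything we need is proved below from elementary calculus and Parseval's identity.

## 3. Smooth families and the chain rule

For a continuous $\phi:D\to\mathbb R^n$ define
$$
\widehat\phi:D\to C^0,\qquad \widehat\phi(u)(t)=\phi(\Delta_tu).
$$
In particular $F=\widehat f$. The map $\widehat\phi$ is continuous, because $(t,u)\mapsto\phi(\Delta_tu)$ is continuous and $\mathbb T$ is compact.

If $\phi$ is $EC^1$, the fundamental theorem of calculus on a segment gives
$$
\phi(w)-\phi(u)=\int_0^1\partial\phi\big(u+s(w-u),\,w-u\big)\,ds\qquad(u,w\in D^1). \tag{2}
$$

Let $V\subset\mathbb R^d$ be open. A family $(u_p)_{p\in V}$ of elements of $C^j$ is **$k$-smooth in $C^j$** if the functions
$$
(p,t)\mapsto u_p^{(l)}(t),\qquad 0\le l\le j,
$$
are $k$ times continuously differentiable on $V\times\mathbb T$. A family in a product space is $k$-smooth if each component is. Throughout, $e$ is a coordinate vector of the parameter space and $\partial_e$ is the corresponding partial derivative.

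Fix $N$ and write $T=Q_NL$. This is a bounded operator $C^0\to C^1$, and $(Ty)'=Q_Ny$. We use three facts from calculus.

**(F1)** A family is $0$-smooth in $D$ exactly when $p\mapsto u_p$ is continuous into $D$. This is uniform continuity on compact sets.

**(F2)** If $u$ is $k$-smooth in $D$ and $k\ge1$, then $(u,\partial_eu)$ is $(k-1)$-smooth in $D^1\times D$, by equality of mixed partial derivatives. Moreover, by (F1),
$$
\frac{u_{p+he}-u_p}{h}=\int_0^1\partial_eu_{p+she}\,ds\ \longrightarrow\ \partial_eu_p\quad\text{in }D\text{ as }h\to0.
$$
Repeating this shows that $u:V\to D$ is $k$ times continuously differentiable.

**(F3)** If $u$ is $k$-smooth in $C^0$, then $Tu$ is $k$-smooth in $C^1$. Indeed, $L$ and $P_N$ preserve $k$-smoothness in $C^0$, by differentiation of the integrals that define them, and $(Tu_p)'=Q_Nu_p$.

**Lemma 1** (chain rule). *If $\phi$ is $EC^k$ on $D$ and $u$ is $k$-smooth in $D$, then $\widehat\phi(u)$ is $k$-smooth in $C^0$. If $k\ge1$, then*
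$$
\partial_e\big[\widehat\phi(u_p)\big]=\widehat{\partial\phi}(u_p,\partial_eu_p),\qquad \widehat\phi(u_p)'=\widehat{\partial\phi}(u_p,u_p').
$$

*Proof.* We show that for every $k$-smooth family $(w_q)$ in $D$, the function $q\mapsto\phi(w_q)$ is of class $C^k$, and that for $k\ge1$
$$
\partial_e\big[\phi(w_q)\big]=\partial\phi(w_q,\partial_ew_q). \tag{3}
$$
The lemma is the case $q=(p,t)$, $w_q=\Delta_tu_p$. This family is $k$-smooth because $w_q(s)=u_p(t+s)$.

We use induction on $k$, for all $D$ and $\phi$ at once. The case $k=0$ is (F1).

Let $k\ge1$. By (2),
$$
\frac{\phi(w_{q+he})-\phi(w_q)}h=\int_0^1\partial\phi\Big(w_q+s(w_{q+he}-w_q),\ \frac{w_{q+he}-w_q}h\Big)\,ds .
$$
By (F1) and (F2), the argument of $\partial\phi$ tends to $(w_q,\partial_ew_q)$ in $D^1\times D$, uniformly in $s$. This proves (3). The right side of (3) is an $EC^{k-1}$ functional of a $(k-1)$-smooth family, so it is of class $C^{k-1}$ by induction. Hence $q\mapsto\phi(w_q)$ is of class $C^k$. ∎

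## 4. Smooth dependence of fixed points

We allow the nonlinearity to depend on a given family $a$ of coefficient functions. With this extra freedom, the variational equation is a problem of the same kind as the original one. The product $D$ may be empty, in which case there is no $a$.

**Proposition 2.** *Let $k\ge0$. Let $\phi$ be $EC^k$ on $D\times C^0$, let $(a_p)_{p\in V}$ be $k$-smooth in $D$, and let $(p,t)\mapsto b_p(t)\in\mathbb R^n$ be infinitely differentiable on $V\times\mathbb T$. Put*
$$
S_p(y)=b_p+T\,\widehat\phi(a_p,y).
$$
*Let $B$ be a nonempty closed subset of $C^1$, with interior $B^\circ$ in $C^1$. Assume that for all $p\in V$*
$$
S_p(B)\subset B^\circ,\qquad \|S_p(y)-S_p(w)\|_0\le\tfrac12\|y-w\|_0\quad(y,w\in B). \tag{4}
$$
*Then each $S_p$ has a unique fixed point $z_p\in B$, and the family $z$ is $k$-smooth in $C^1$.*

*Proof.* **Existence and uniqueness.** Take $y_0\in B$. By (4), the iterates $y_{m+1}=S_p(y_m)$ stay in $B$ and converge in $C^0$ to some $z_p$. The map $S_p:C^0\to C^1$ is continuous, so $y_{m+1}\to S_p(z_p)$ in $C^1$. Hence $z_p=S_p(z_p)\in B$, and then $z_p\in B^\circ$ by (4).

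For $y\in B$ we have $\|z_p-y\|_0\le\frac12\|z_p-y\|_0+\|S_p(y)-y\|_0$, that is,
$$
\|z_p-y\|_0\le2\,\|S_p(y)-y\|_0. \tag{5}
$$
In particular, the fixed point is unique.

**Smoothness.** It suffices to show that $z$ is $k$-smooth in $C^0$. Lemma 1, (F3) and the equation $z=b+T\widehat\phi(a,z)$ then make it $k$-smooth in $C^1$. We use induction on $k$, for all data $D,\phi,a,b,B$ at once.

For $k=0$, inequality (5) gives
$$
\|z_q-z_p\|_0\le2\|S_q(z_p)-S_p(z_p)\|_0\to0\qquad\text{as }q\to p,
$$
and (F1) applies.

Let $k\ge1$. By induction, $z$ is $(k-1)$-smooth in $C^1$. Fix $e$ and define
$$
\tilde a=(a,z,\partial_ea),\qquad \tilde S_p(v)=\partial_eb_p+T\,\widehat{\partial\phi}(\tilde a_p,v).
$$
By (F2), $\tilde a$ is $(k-1)$-smooth in $\tilde D=D^1\times C^1\times D$. By the definition of $EC^k$, the functional $\partial\phi$ is $EC^{k-1}$ on $\tilde D\times C^0$. So $\tilde S$ has the form required in the proposition, with $k-1$ in place of $k$.

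We check that $\tilde S$ satisfies (4) on the whole of $C^1$. Fix $p\in V$ and $v\in C^1$. The family $h\mapsto(a_{p+he},z_p+hv)$ is $1$-smooth in $D\times C^0$ near $h=0$. Lemma 1 and (F2) therefore give
$$
S_{p+he}(z_p+hv)=z_p+h\,\tilde S_p(v)+o(h)\qquad\text{in }C^0. \tag{6}
$$
Since $z_p\in B^\circ$, we have $z_p+hv\in B$ for small $h$. Subtract the expansions (6) for two elements $v,w\in C^1$, apply (4), divide by $|h|$ and let $h\to0$. The result is
$$
\|\tilde S_p(v)-\tilde S_p(w)\|_0\le\tfrac12\|v-w\|_0 .
$$
Also, $\tilde S_p$ maps $C^1$ into $C^1$. The induction hypothesis thus applies to $\tilde S$, with $C^1$ in place of $B$. It yields a $(k-1)$-smooth family of fixed points $v_p=\tilde S_p(v_p)\in C^1$.

Now use (5) at the parameter $p+he$ with $y=z_p+hv_p$, and then (6):
$$
\|z_{p+he}-z_p-hv_p\|_0\le2\,\|S_{p+he}(z_p+hv_p)-z_p-hv_p\|_0=o(h).
$$
So $\partial_ez$ exists and equals $v$, which is of class $C^{k-1}$ in $(p,t)$. This holds for every $e$. The remaining partial derivative $\partial_tz$ is also of class $C^{k-1}$, because $z$ is $(k-1)$-smooth in $C^1$. Hence $(p,t)\mapsto z_p(t)$ is of class $C^k$. ∎

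## 5. Proof of the theorem

**Choice of $\delta$.** The open set $\{(u,v)\in C^1\times C^0:|\partial f(u,v)|<1\}$ contains the compact set $\{(\Delta_tx_0,0):t\in\mathbb T\}$. So it contains the closed $6\delta$-neighbourhood of that compact set for some $\delta>0$. Put
$$
B=\{x\in C^1:\|x-x_0\|_1\le6\delta\}=B_{6\delta}^{0,1}(x_0)\cap C^1,\qquad K=\frac1{6\delta}.
$$
By linearity in $v$,
$$
|\partial f(\Delta_tx,v)|\le K\|v\|_0\qquad(x\in B,\ t\in\mathbb T,\ v\in C^0). \tag{7}
$$
Since $B$ is convex, (2) and Lemma 1 give
$$
\|F(x)-F(y)\|_0\le K\|x-y\|_0,\qquad\|F(x)'\|_0\le K\|x'\|_0\qquad(x,y\in B). \tag{8}
$$
Thus $F(B)$ is bounded in $C^1$. Since $x_0'$ is Lipschitz,
$$
\rho=\sup_{x\in B}\|F(x)-x_0'\|_{0,1}<\infty .
$$

**Choice of $N$.** Let $y$ be bounded and measurable, with complex Fourier coefficients $c_m$. Then $Ty=\sum_{|m|>N}c_me^{imt}/(im)$. Cauchy–Schwarz, Parseval's identity and $\sum_{|m|>N}m^{-2}\le2/N$ give
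$$
\|Ty\|_0\le\varepsilon\|y\|_{L^\infty},\qquad\varepsilon=\sqrt{2/N}.
$$
If $y$ is Lipschitz, then $(Ty)'=Q_Ny=T(y')$, and so $\|Ty\|_1\le\varepsilon\|y\|_{0,1}$.

Fix $N$ so large that $\varepsilon K\le\frac12$ and $\varepsilon\rho\le\delta$, and put $p_0=R_Nx_0$. Since $x_0=E_Np_0+T(x_0')$, for all $x\in B$ and all $p$ we have
$$
\|M_N(x,p)-x_0-E_N(p-p_0)\|_1=\|T(F(x)-x_0')\|_1\le\delta. \tag{9}
$$

**Proof of (a).** The open set $V=\{p:\|E_N(p-p_0)\|_1<5\delta\}$ contains $U$. Apply Proposition 2 with $D$ empty, $\phi=f$ and $b_p=E_Np$, so that $S_p=M_N(\cdot,p)$. The inclusion in (4) follows from (9). The contraction estimate follows from (8) and $\varepsilon K\le\frac12$.

We obtain a unique fixed point $X(p)\in B$ for each $p\in V$. It is also unique in $B^{0,1}_{6\delta}(x_0)$: the map $M_N$ takes its values in $C^1$, so every fixed point in that ball lies in $B$.

**Proof of (b).** By Proposition 2, $X$ is $k$-smooth in $C^1$. In particular, $X(p)\in C^{k+1}$. By Lemma 1, $F\circ X$ is $k$-smooth in $C^0$. By (F2), the maps $X:V\to C^1$ and $F\circ X:V\to C^0$ are $k$ times continuously differentiable. So is $g$, since $g(p)$ is a bounded linear function of the pair $(p,F(X(p)))$.

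**Proof of (c).** Let $x\in B_\delta^{0,1}(x_0)$, and put $p=R_Nx$ and $w=x-LF(x)$. Because $(LF(x))'=F(x)-P_0F(x)$ and the derivative of a periodic function has mean zero, $x$ solves (1) exactly when $P_0F(x)=0$ and $w$ is constant. Equivalently,
$$
Q_Nw=0,\qquad P_0F(x)=0,\qquad Q_0P_Nw=0 .
$$
Here $Q_Nw=x-M_N(x,p)$ and $P_Nw=E_Np-P_NLF(x)$. The functions $P_0F(x)$ and $Q_0P_Nw$ occupy disjoint sets of Fourier modes of order at most $N$. Hence (1) is equivalent to the pair of equations
$$
x=M_N(x,p),\qquad R_N\big[P_0F(x)+Q_0\big(E_Np-P_NLF(x)\big)\big]=0. \tag{10}
$$

If the first equation holds, then $x\in C^1$, so $x\in B$, and (9) gives
$$
\|E_N(p-p_0)\|_1\le\|x-x_0\|_1+\delta\le2\delta .
$$
By (a), the first equation is therefore equivalent to the statement that $p\in U$ and $x=X(p)$. Given this, the second equation of (10) is $g(p)=0$. ∎

**Remark.** As in [1], the choices of $\delta$ and $N$ do not depend on $k$. So if $f$ is $EC^k$ for every $k$, then $X$ and $g$ are infinitely differentiable on the same set $V$. Smallness of $\delta$ was used only to obtain (7), so any $\delta$ for which (7) holds with some constant $K$ is admissible.
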